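\documentclass[3p,12pt]{elsarticle}
\usepackage{amsmath,amssymb,amsfonts}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newenvironment{proof}{{\flushleft\it Proof.}}{\hfill$\square$\par\medskip}
\numberwithin{equation}{section}
\def\CC{\mathbb{C}}
\def\ZZ{\mathbb{Z}}
\def\C{\mathfrak{C}}
\def\H{\mathfrak{H}}
\def\P{\mathfrak{P}}
\def\R{\mathfrak{R}}
\def\T{\mathfrak{T}}
\def\Sym{\mathfrak{S}}
\def\m{\mathfrak{m}}
\def\n{\mathfrak{n}}
\def\Ab{\overline{A}}
\def\Wb{\overline{W}}
\def\Sh{\widehat{S}}
\def\slhat{\widehat{\mathfrak{sl}}}
\def\al{\alpha}
\def\be{\beta}
\def\De{\Delta}
\def\ep{\varepsilon}
\def\ka{\kappa}
\def\la{\lambda}
\def\om{\omega}
\def\ph{\varphi}
\def\si{\sigma}
\def\ze{\zeta}
\def\ot{\otimes}
\def\le{\leqslant}
\def\ge{\geqslant}

\begin{document}

\begin{frontmatter}
\title{Centralizers and poles of affine Zhelobenko operators}
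\author{Claude}
\date{Autonomous unpublished manuscript}
\end{frontmatter}

\section*{Introduction}

\subsection{}

This article is about two commuting actions on a space of coinvariants of the affine Lie algebra $\slhat_m$. One of them is an action of the trigonometric Cherednik algebra $\C_N$, which depends on a parameter $\ka\in\CC$. Tensor the universal Verma module of level $\ka-m$ with $N$ copies of $\CC^m[t,t^{-1}]$, and take coinvariants of the lower nilpotent subalgebra. The result is a free module over the ring $A$ of polynomials in the highest weight $\mu$. By a construction of Arakawa, Suzuki and Tsuchiya \cite{AST} it is also a $\C_N$-module. It is a direct sum of submodules $W_\nu$ labelled by the sequences $\nu=(\nu_1,\ldots,\nu_m)$ of non-negative integers with sum $N$. The fibre of $W_\nu$ at $\mu$ is the module $\Sh^{\,\la}_\mu$ with $\la=\mu+\nu$, induced from a standard module of the degenerate affine Hecke algebra.

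The other action exists after $A$ is replaced by its ring of fractions $\Ab$, in which all elements of $\mu_a-\mu_b+\ZZ+\ka\ZZ$ with $a\ne b$ are inverted. It is given by the Zhelobenko operators $\eta_0,\ldots,\eta_{m-1}$, see \cite{KO,Zh}. Khoroshkin and Nazarov proved that these operators commute with $\C_N$ \cite[Theorem 3.6]{KN}. Thus to each element $\om$ of the affine Weyl group they attached an intertwining operator $\eta_\om:\Sh^{\,\la}_\mu\to\Sh^{\,\om\circ\la}_{\om\circ\mu}$, where $\circ$ is the shifted action, on the condition that
\begin{equation}
\label{generic}
\mu_a-\mu_b\notin\ZZ+\ka\ZZ\quad\text{for}\quad a\ne b.
\end{equation}

\subsection{}

We strengthen this theorem in two ways. First, we show that each of the two actions is the full centralizer of the other. Let $W$ be the sum of the spaces $W_\nu$ over all rearrangements of one sequence $\nu$, and put $\Wb=W\ot_A\Ab$. Suppose for simplicity that $m\ge2$ and that all $\nu_a$ are positive. By Theorem~\ref{T1}, every linear operator on $\Wb$ commuting with $\C_N$ lies in the algebra generated by the Zhelobenko operators and by the localized left and right actions of the Cartan subalgebra. At $\ka=0$ the centre of $\C_N$ has to be added to these generators. Conversely, let $\ka\ne0$. By Theorem~\ref{T2}, the operators of finite order on $W$ which commute with the Zhelobenko operators and with the Cartan subalgebra are exactly the elements of $\C_N$. The order here is that of a differential operator over the ring of symmetric Laurent polynomials. No localization or completion of $\C_N$ is involved, and rational values of $\ka$ are allowed.

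Second, for all $\ka,\nu$ and $\om$ we replace \eqref{generic} by a necessary and sufficient condition. The inversions of $\om$ fall into strings $(a,b),(a,b+m),\ldots$\,. At a given weight $\mu$ every string determines a finite arithmetic progression with difference $\ka$, see Subsection~\ref{s23}. Let $n\le n'$ be the numbers $\nu_a,\nu_b$ in increasing order. Let $P$, $Q$ and $R$ count the terms of the progression which lie in
$$
\{0,\ldots,n\},\qquad\{n'+1,\ldots,n'+n\}\qquad\text{and}\qquad\{\nu_b\}
$$
respectively. We prove that $\eta_\om$ is regular at $\mu$ if and only if for every string
$$
P=0\quad\text{or}\quad\max\,(1,P-Q)\le R.
$$
More precisely, Theorem~\ref{T3} and Corollary~\ref{C1} give the orders of all zeros and poles of $\eta_\om$. For rational $\ka$ these are in general not the sums of the orders of the simple factors of $\eta_\om$. We also find the weights at which $\eta_\om$ can be normalized to an isomorphism, and for $\ka\ne0$ we describe the centralizer of $\C_N$ on $W$ itself. One might hope that this centralizer supplies all intertwining operators between the fibres at every weight. In Subsection~\ref{s45} we show that it does not.

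\subsection{}

The commutativity in \cite{KN} is close to the compatibility of the trigonometric Knizhnik--Zamolodchikov equations with the dynamical Weyl group, due to Tarasov and Varchenko \cite{TV} and to Etingof and Varchenko \cite{EV}. Intertwining operators between induced $\C_N$-modules appear in the works of Suzuki \cite{S1} and Balagovi\'c \cite{B}. For reductive Lie algebras, the invariants of Zhelobenko operators were found in \cite{KNV} and applied to non-generic weights in \cite{KN2}. Our computation of poles uses the monodromy functor \cite{C,VV} and a theorem of Graham and Lehrer \cite{GL} on affine Hecke algebras at roots of unity.

Sections \ref{S1} and \ref{S2} recall what we need from \cite{AST,KN} and put the Zhelobenko operators into a polynomial form. The two centralizers are found in Section~\ref{S3}. Section~\ref{S4} deals with arbitrary weights.

\section{Cherednik algebras}
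\label{S1}

\subsection{}

Fix $m,N\ge2$. Let $\R_N$ be the group of bijections $\gamma$ of $\ZZ$ such that $\gamma(p+N)=\gamma(p)+N$. An \emph{inversion} of $\gamma$ is a pair $p<r$ with $\gamma(p)>\gamma(r)$, taken up to a simultaneous shift by $N$. The number of inversions is the \emph{length} of $\gamma$. Let $\P_N$ be the ring of Laurent polynomials in $x_1,\ldots,x_N$. We identify the group algebra of $\R_N$ with $\Sym_N\ltimes\P_N$ so that $x_p$ adds $N$ to the integers congruent to $p$. Write $\si_{pr}$ for the transpositions in $\Sym_N$ and put $\si_p=\si_{p,p+1}$. Then $\rho=x_1\si_1\ldots\si_{N-1}$ is the shift $p\mapsto p+1$.

The algebra $\C_N$ is generated by $\R_N$ and by commuting elements $u_p$ with $p\in\ZZ$, subject to
$$
u_{p+N}=u_p-\ka,\qquad\rho\,u_p=u_{p+1}\,\rho,
$$
$$
\si_p\,u_p=u_{p+1}\,\si_p-1,\qquad\si_p\,u_r=u_r\,\si_p\qquad(1\le p<N,\ \ 1\le r\le N,\ \ r\ne p,p+1).
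$$
The group $\Sym_N$ and $u_1,\ldots,u_N$ generate the degenerate affine Hecke algebra $\H_N$. Put $z_p=u_p-\si_{1p}-\ldots-\si_{p-1,p}$. We use the following facts from \cite[Section 1]{AST}. The products $u_1^{k_1}\ldots u_N^{k_N}\si$ with $\si\in\Sym_N$ form a basis of $\C_N$ as a left $\P_N$-module. For $\gamma\in\R_N$ the difference $u_p\gamma-\gamma\,u_{\gamma^{-1}(p)}$ is a linear combination of elements of $\R_N$ shorter than $\gamma$. If $g\in\P_N$ is symmetric and $\partial_p=\partial/\partial x_p$, then
\begin{equation}
\label{ug}
[u_p,g]=\ka\,x_p\partial_p(g).
\end{equation}

\subsection{}

Let $A$ be the ring of polynomial functions on the hyperplane $\mu_1+\ldots+\mu_m=0$ in $\CC^m$. Put $y_a=\mu_a-a$, and extend the notation to all $a\in\ZZ$ by
$$
y_{a+m}=y_a-\ka,\qquad\nu_{a+m}=\nu_a.
$$
Then $\Ab$ is obtained from $A$ by inverting all $y_a-y_b+j$ with $j\in\ZZ$ and $a\not\equiv b$ modulo $m$.

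By the Poincar\'e--Birkhoff--Witt theorem, the space of coinvariants from the Introduction is $\P_N\ot(\CC^m)^{\ot N}\ot A$. In \cite{KN} it is $\mathrm{B}/(\mathrm{J}+\mathrm{J}'+\mathrm{I})$. The ring $\P_N$ acts on it by multiplication, and $\Sym_N$ permutes the variables together with the tensor factors. Write $e_{\mathbf a}=e_{a_1}\ot\ldots\ot e_{a_N}$ for the standard basis vectors of $(\CC^m)^{\ot N}$. Then $z_p$ acts as
\begin{equation}
\label{zp}
\ka\,x_p\partial_p\ot1+\sum_{r\ne p}\frac{x_p}{x_p-x_r}\,(1-\si_{pr})\ot\si_{pr}+1\ot z_p^{\,0},
\end{equation}
where
$$
z_p^{\,0}\,e_{\mathbf a}=(y_{a_p}+1)\,e_{\mathbf a}-\sum_{r:\ a_r<a_p}\si_{pr}\,e_{\mathbf a}.
$$
This follows from \cite[Corollary 2.2]{KN} by moving the lowering operators from the Verma module to the other tensor factors. The submodule $W_\nu$ is spanned over $\P_N\ot A$ by those $e_{\mathbf a}$ in which each $a$ occurs $\nu_a$ times. The Cartan subalgebra acts on $W_\nu$ by $\mu$ on the right and by $\mu+\nu$ on the left.

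Let $Y_\nu\in W_\nu$ be the vector $e_{\mathbf a}$ with $a_1\le\ldots\le a_N$. The places $p$ with $a_p=a$ form the $a$th \emph{block} of $\nu$. The vector $Y_\nu$ is fixed by the permutations preserving all blocks. If $p$ is the $h$th place of the $a$th block, then $u_pY_\nu=(y_a+h)\,Y_\nu$ by \eqref{zp}. So the fibre of $W_\nu$ at a point $y$ is induced from the standard $\H_N$-module with the \emph{segments}
$$
\De_a=(y_a,y_a+\nu_a]=\{y_a+1,\ldots,y_a+\nu_a\},\qquad a=1,\ldots,m.
$$
We now denote this fibre by $\Sh_\nu(y)$. The same formulas define $\Sh_\nu(y)$ for every $y\in\CC^m$. Adding a constant to all $y_a$ only adds that constant to all $u_p$.

\subsection{}

Denote the vector $x_1^{i_1}\ldots x_N^{i_N}\ot e_{\mathbf a}$ by $Y_f$, where $f:\ZZ\to\ZZ$ is defined by
$$
f(p)=a_p-m\,i_p\quad\text{for}\quad1\le p\le N,\qquad f(p+N)=f(p)+m.
$$
Then $\gamma\,Y_f=Y_{f\gamma^{-1}}$ for $\gamma\in\R_N$. Let $f_\nu$ be the function corresponding to $Y_\nu$. Define the inversions and the length of $f$ in the same way as for $\gamma$. Let $h_f(p)$ be the number of integers $r\le p$ with $f(r)=f(p)$. The shortest $\gamma$ such that $f=f_\nu\gamma^{-1}$ has the same length as $f$ and increases on every block. Therefore
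\begin{equation}
\label{tri}
u_p\,Y_f=\bigl(y_{f(p)}+h_f(p)\bigr)\,Y_f+\ldots
\end{equation}
where the dots stand for a combination, with complex coefficients, of vectors $Y_g$ with $g$ shorter than $f$.

The map $\pi:Y_f\mapsto Y_{f+1}$ is an isomorphism from the induced module with the segments $\De_1,\ldots,\De_m$ to that with the segments $\De_0,\ldots,\De_{m-1}$. Indeed, it commutes with $\R_N$ and takes $Y_\nu$ to the image of the cyclic vector under $\rho^{-\nu_m}$. That image has the same eigenvalues as $Y_\nu$.

\section{Zhelobenko operators}
\label{S2}

\subsection{}

The affine Weyl group $\T_m$ consists of the elements $\om\in\R_m$ with $\om(1)+\ldots+\om(m)=1+\ldots+m$. Its Coxeter generator $\tau_c$ exchanges $c$ and $c+1$, where $c=0,\ldots,m-1$. This group acts on the parameters by
$$
(\om\nu)_{\om(a)}=\nu_a,\qquad(\om y)_{\om(a)}=y_a.
$$
On $\la$ and $\mu$ this is the shifted action. A family of maps $X(y):\Sh_\nu(y)\to\Sh_{\om\nu}(\om y)$ defines an operator on sections by $(Xv)(\om y)=X(y)\,v(y)$. We use the same letter for the family and for the operator. For any integers $a,b$ put
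$$
\ze_{ab}=y_a+\nu_a-y_b.
$$

Fix $c$. Put $\ze=\ze_{c,c+1}$ and let $n\le n'$ be the numbers $\nu_c,\nu_{c+1}$ in increasing order. Define an operator $G_h$ by $G_hY_f=\sum Y_g$. The sum is over all choices of $h$ points in $f^{-1}(c)$ and $h$ points in $f^{-1}(c+1)$. The function $g$ agrees with $f$ at the chosen points and at their shifts by multiples of $N$, and with $\tau_cf$ elsewhere. By \cite[Propositions 4.1 and 4.2]{KN} the Zhelobenko operator is
\begin{equation}
\label{eta}
\eta_c(y)=(\nu_{c+1}-\ze)\prod_{s=0}^n\frac1{s-\ze}\,\cdot\,\ph_c(y),
\qquad
\ph_c(y)=\sum_{h=0}^nh!\prod_{s=h+1}^n(s-\ze)\cdot G_h.
\end{equation}
By \cite[Theorem 3.6]{KN} it is $\C_N$-intertwining for generic $y$. Since $\ph_c(y)$ is polynomial in $y$, it is intertwining for all $y$. It never vanishes, because the coefficient at $G_n$ is $n!$.

\subsection{}

We call $\ph_c(y)$ \emph{singular of the first kind} if $\ze\in\{0,\ldots,n-1\}$, and \emph{singular of the second kind} if $\ze\in\{n'+1,\ldots,n'+n\}$. These are the cases when $\De_c$ and $\De_{c+1}$ are \emph{linked}, that is, when their union is a segment different from both of them. Their intersection then has $\ze$ or $n+n'-\ze$ elements respectively.

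\begin{prop}
\label{P21}
{\rm(i)} The product $\ph_c(\tau_cy)\,\ph_c(y)$ is the scalar $\prod_{s=1}^n(n'+s-\ze)(\ze-n+s)$.

\noindent{\rm(ii)} Let $\ph_c(y)$ be singular. Let $V$ be the induced module obtained from $\Sh_\nu(y)$ by replacing $\De_c,\De_{c+1}$ with their union and intersection. For the first kind, the image of $\ph_c(y)$ is isomorphic to $V$. For the second kind, its kernel is isomorphic to $V$.
\end{prop}

\begin{proof}
Using $\pi$ we may assume that $c>0$. Then $\ph_c(y)$ is induced from a map $\ph$ between standard modules of $\H_{n+n'}$ with two segments, and it is enough to consider $\ph$. In each of these two modules the sum of all basis vectors spans the invariants of the symmetric group. By the Chu--Vandermonde identity, $\ph$ multiplies this sum by
\begin{equation}
\label{sph}
\sum_{h=0}^nh!\binom nh\binom{n'}h\prod_{s=h+1}^n(s-\ze)=\prod_{s=1}^n(n'+s-\ze).
\end{equation}
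For the map in the reverse direction $\ze$ is replaced by $n+n'-\ze$. The standard modules are irreducible for generic $y$, so (i) follows from the Schur lemma.

A standard module with two linked segments has two composition factors. One of them is the standard module for the union and the intersection; see \cite[Proposition 4.6]{Ze} and \cite{L,R}. This is the factor which contains the invariants. By (i) a singular $\ph$ is not invertible, because the reverse map is not zero. Hence its kernel and image are the two factors, and \eqref{sph} tells which is which.
\end{proof}

In particular, the operators $\eta_c$ are invertible over $\Ab$.

\subsection{}
\label{s23}

For $\om\in\T_m$ let $\eta_\om$ and $\ph_\om$ be the products of the operators $\eta_c$ and $\ph_c$ along a reduced decomposition of $\om$. The factors correspond to the inversions $(a,b)$ of $\om$. In the factor corresponding to $(a,b)$, the numbers $\ze,\nu_c,\nu_{c+1}$ of \eqref{eta} become $\ze_{ab},\nu_a,\nu_b$. The operator $\eta_\om$ does not depend on the decomposition \cite[Corollary 3.4]{KN}, so neither does $\ph_\om$.

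If $(a,b+m)$ is an inversion and $a<b$, then $(a,b)$ is an inversion too. So the inversions fall into \emph{strings}
$$
(a,b),\ (a,b+m),\ \ldots,\ (a,b+km)\quad\text{where}\quad a<b<a+m.
$$
The same remark, applied to partial products, shows that the factors of a string are applied in the displayed order. Their values of $\ze$ form the \emph{progression}
\begin{equation}
\label{prog}
\ze_{ab},\ \ze_{ab}+\ka,\ \ldots,\ \ze_{ab}+k\ka.
\end{equation}
The pairs $(a,b)$ and $(b,a+m)$ cannot both be inversions. Thus two residue classes modulo $m$ give at most one string. The hyperplanes $\ze_{ab}=\text{const}$ coming from different strings are therefore not parallel.

\begin{prop}
\label{P22}
If all singular factors of $\ph_\om(y)$ are of the same kind, then $\ph_\om(y)\ne0$.
\end{prop}

\begin{proof}
Set $x_1=\ldots=x_N=1$. The factors become maps between permutation modules of $\Sym_N$. By the Young rule, each of these modules contains once the trivial module, and once the Specht module for the partition with the parts $\nu_1,\ldots,\nu_m$. Non-singular factors stay invertible. Factors of the first kind do not vanish on the trivial module, by \eqref{sph}. By the proof of Proposition~\ref{P21}, the kernel of a factor of the second kind becomes a permutation module for a strictly more dominant partition. It does not contain our Specht module.
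\end{proof}

\section{Centralizers}
\label{S3}

\subsection{}

Fix an $\Sym_m$-orbit of sequences $\nu$. Let $W$ be the sum of the modules $W_\nu$ over this orbit. A bar will denote extension of scalars to $\Ab$. Let $\mathfrak A$ be the algebra of operators on $\Wb$ which act on each $\Wb_\nu$ as multiplication by an element of $\Ab$, depending on $\nu$. It is generated by the localized left and right actions of the Cartan subalgebra.

In this subsection and the next we assume that at most one of $\nu_1,\ldots,\nu_m$ is zero. For $\om\in\T_m$ define a homomorphism $\chi_\om:\CC[u_1,\ldots,u_N]\to A$ by
$$
\chi_\om(u_p)=y_{\om(a)}+h
$$
where $p$ is the $h$th place of the $a$th block of $\nu$. By our assumption $\chi_1$ is surjective. Hence $Y_\nu$ generates $W_\nu$ as a $\C_N$-module. Let $K$ be the field of fractions of $A$. The image of $Y_\nu$ under any homomorphism of $\C_N$-modules $W_\nu\to W\ot_AK$ will be called a \emph{$\nu$-vector}. The $\nu$-vectors form a vector space over $K$. For instance, $\eta_\om Y_\nu$ is a $\nu$-vector, and it is an eigenvector with the character $\chi_\om$.

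\begin{prop}
\label{P31}
If $\ka\ne0$, then the vectors $\eta_\om Y_\nu$ with $\om\in\T_m$ form an $\Ab$-basis of the module of those $\nu$-vectors which lie in $\Wb$.
\end{prop}

\begin{proof}
Let $v\ne0$ be a $\nu$-vector. Take any $f$ of the greatest length such that $Y_f$ occurs in $v$. We claim that $f=\om f_\nu$ for some $\om\in\T_m$.

Let $p$ and $p+1$ be in one block of $\nu$. Then $\si_pv=v$. So $f(p)\ge f(p+1)$, for otherwise $f\si_p$ would be longer than $f$. Further, $(u_{p+1}-u_p-1)\,v=0$. By \eqref{tri} we get an equality in $A$,
\begin{equation}
\label{step}
y_{f(p+1)}+h_f(p+1)=y_{f(p)}+h_f(p)+1.
\end{equation}
Hence $f$ is constant modulo $m$ on each block. The number of residues taken by $f$ equals the number of non-empty blocks, so different blocks have different residues. For every $r$ in the block of $p$ there is exactly one $k$ with $f(r+kN)=f(p)$. Since $f$ does not increase on the block, $r+kN\le p$ if and only if $r\le p$. Thus $h_f(p)$ is the place of $p$ in its block. Now \eqref{step} reads $y_{f(p+1)}=y_{f(p)}$. As $\ka\ne0$, this gives $f(p+1)=f(p)$.

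So $f=\om f_\nu$ for some $\om\in\R_m$. If $\nu_a=0$ for some $a$, we can change $\om(a)$ by a multiple of $m$ to get $\om\in\T_m$. Otherwise, the sum of $u_p$ over the first places of all blocks acts on $Y_\nu$, and hence on $v$, as the complex number $y_1+\ldots+y_m+m$. Then \eqref{tri} gives $y_{\om(1)}+\ldots+y_{\om(m)}=y_1+\ldots+y_m$, which means that $\om\in\T_m$. The claim is proved.

Two different elements $\om,\om'$ of $\T_m$ differ at some $a$ with $\nu_a>0$. Hence $\chi_\om(u_p)-\chi_{\om'}(u_p)$ is invertible in $\Ab$ for some $p$. By the claim and \eqref{tri}, the only term of the greatest length in $\eta_\om Y_\nu$ is therefore the one with $f=\om f_\nu$. By induction on the length, any $\nu$-vector is a finite sum $v=\sum a_\om\,\eta_\om Y_\nu$ with $a_\om\in K$. Each summand is obtained from $v$ by applying an element of $\Ab[u_1,\ldots,u_N]$. So the coefficients are unique, and if $v\in\Wb$ then each summand is in $\Wb$. In that case $a_\om\in\Ab$, because $\eta_\om$ is invertible on $\Wb$.
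\end{proof}

\subsection{}

The operators in the next theorem are only assumed to be linear over $\CC$.

\begin{theorem}
\label{T1}
Suppose that at most one of $\nu_1,\ldots,\nu_m$ is zero. If $\ka\ne0$, then the centralizer of\/ $\C_N$ in $\operatorname{End}_{\CC}\Wb$ is a free $\mathfrak A$-module with the basis $\eta_\om$ where $\om\in\T_m$. If $\ka=0$, then it is generated by $\mathfrak A$, the Zhelobenko operators and the centre of\/ $\C_N$.
\end{theorem}

\begin{proof}
Let $X$ be in the centralizer. We first show that on each $W_\nu$ it agrees with an operator of the stated form. For $\ka\ne0$ this follows from Proposition~\ref{P31}, which also gives the freeness.

Let $\ka=0$. Then the symmetric polynomials in $u_1,\ldots,u_N$ are central in $\C_N$. On any summand $\Wb_{\nu'}$ they act by their values on the list of all $y_b+h$ with $1\le b\le m$ and $1\le h\le\nu'_b$. The differences of the members of this list are invertible in $\Ab$. So $\Wb_{\nu'}$ is a direct sum of joint eigenspaces of $u_1,\ldots,u_N$. The eigenvalues are permutations of the list, and the projections are given by elements of $\Ab[u_1,\ldots,u_N]$. The space of $\nu$-vectors is stable under every $u_p$, because a homomorphism from $W_\nu$ can be composed with multiplication by $\chi_1(u_p)$. Hence it suffices to consider a homomorphism $X:W_\nu\to\Wb_{\nu'}$ such that $XY_\nu$ is an eigenvector. Its eigenvalues increase by $1$ along every block, so each non-empty block of $\nu$ fills one segment of $\nu'$. Thus the character of $XY_\nu$ is $\chi_\om$, where $\om\in\Sym_m$ and $\om\nu=\nu'$. Then $X'=\eta_\om^{-1}X$ is $A$-linear. It extends to an $\Ab$-linear endomorphism of $\Wb_\nu$.

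Let $\mathbf e\in\CC\Sym_N$ be the symmetrizer, and let $\mathcal Z$ be the centre of $\C_N$. Then $\mathbf e\,\C_N\mathbf e=\mathcal Z\mathbf e$. Indeed, this holds for the rational Cherednik algebra \cite[Theorem 3.1]{EG}, and $\C_N$ is its localization at the central element $x_1\ldots x_N$, see \cite{S2}. At every maximal ideal of $\Ab$ the standard $\H_N$-module is irreducible. By the Nakayama lemma $v=\mathbf eY_\nu$ generates $\Wb_\nu$ over $\C_N\ot\Ab$. Now $X'v$ lies in $\mathbf e\Wb_\nu=(\mathcal Z\ot\Ab)\,v$. So $X'$ is the action of an element of $\mathcal Z\ot\Ab$.

It remains to show, for any $\ka$, that an element $X$ of the centralizer which vanishes on $W$ is zero. Take any $d\in A$ invertible in $\Ab$, and a polynomial $\Theta$ with $\chi_1(\Theta)=d$. Then $v=X(d^{-1}Y_\nu)$ is a $\nu$-vector, and $\Theta v=XY_\nu=0$. We have seen that $v$ is a sum of eigenvectors with characters $\chi_\om$. But $\chi_\om(\Theta)\ne0$, since it is the image of $d$ under an automorphism of $A$. Hence $v=0$. The vectors $d^{-1}Y_\nu$ generate $\Wb$ over $\C_N$, so $X=0$.
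\end{proof}

\subsection{}

We turn to the converse. Assume that $\ka\ne0$, and allow any number of zeros in $\nu$. Let $F=\CC(x_1,\ldots,x_N)$ and $W_F=F\ot_{\P_N}W$. An operator on $W$ or $W_F$ will be called \emph{admissible} if it is $A$-linear, preserves the summands labelled by $\nu$, and commutes with $\ph_0,\ldots,\ph_{m-1}$. Equivalently, it commutes with both actions of the Cartan subalgebra and, after extension of scalars to $\Ab$, with the Zhelobenko operators.

\begin{prop}
\label{P33}
Every admissible $F$-linear operator on $W_F$ is multiplication by an element of $F$.
\end{prop}

\begin{proof}
On the summand labelled by $\nu$, our operator has a matrix $X(\mu)$ in the basis $e_{\mathbf a}$. Its entries are polynomials in $\mu$ over $F$. Take distinct integers $\be_1,\ldots,\be_m$ with zero sum, and define $\om\in\T_m$ by $\om(a)=a+m\be_a$ for $a=1,\ldots,m$. Then $\om\nu=\nu$ and $\om y=y+\ka\be$, so that
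\begin{equation}
\label{diff}
X(\mu+\ka\be)\,\eta_\om(y)=\eta_\om(y)\,X(\mu).
\end{equation}
By \eqref{eta} we have $\eta_c=G_0+O(\ze^{-1})$, where $G_0Y_f=Y_{\tau_cf}$. So there is an expansion $\eta_\om=T_0+T_{-1}+\ldots$ into matrices which are homogeneous and rational in $\mu$. The matrix $T_0$ is diagonal with the entries $\prod_px_p^{-\be_{a_p}}$, and these entries are pairwise distinct.

Write $X=X_k+X_{k-1}+\ldots$ as a sum of homogeneous components with $X_k\ne0$. In degree $k$ the equation \eqref{diff} says that $X_k$ commutes with $T_0$. Hence $X_k$ is diagonal. In degree $k-1$ it gives
$$
\ka\,(\partial_\be X_k)\,T_0+[X_{k-1},T_0]+[X_k,T_{-1}]=0,
$$
where $\partial_\be$ is the derivative in $\mu$ along $\be$. Both commutators have zero diagonal, so $\partial_\be X_k=0$. The vectors $\be$ span the space of all $\mu$. Therefore $k=0$.

Thus our operator multiplies each $e_{\mathbf a}$ by some $X_{\mathbf a}\in F$. It commutes with $\ph_c$ for $c>0$, so $X_{\mathbf a}=X_{\mathbf b}$ whenever $e_{\mathbf b}$ occurs in $G_0e_{\mathbf a}$ or in $G_1e_{\mathbf a}$. The first condition allows us to rename the letters $1,\ldots,m$. The second one then allows us to exchange any two entries of $\mathbf a$. So all $X_{\mathbf a}$ are equal.
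\end{proof}

For $\xi\in(\CC^\times)^N$ let $\operatorname{ev}_\xi:W\to(\CC^m)^{\ot N}\ot A$ be the evaluation at $x=\xi$.

\begin{prop}
\label{P34}
Suppose that the coordinates of $\xi$ are distinct, or that exactly one pair of them coincide and at least two of $\nu_1,\ldots,\nu_m$ are positive. Then $\operatorname{ev}_\xi X\ne0$ for every non-zero $X\in\H_N$.
\end{prop}

\begin{proof}
Take a counterexample $X$ of the least degree $k$ in $u_1,\ldots,u_N$. Let $\sum_\si\Theta_\si(u)\,\si$ be its part of degree $k$. For $g=x_1^j+\ldots+x_N^j$ with $j\ge1$ we have $\operatorname{ev}_\xi[X,g]=0$. Expand $[X,g]$ in our basis of $\C_N$ over $\P_N$ and evaluate the coefficients at $\xi$. We get an element of $\H_N$ of degree less than $k$, which must be zero by the choice of $X$. By \eqref{ug} this implies that $\sum_p\xi_p^{\,j}\,\partial\Theta_\si/\partial u_p=0$ for all $j$ and $\si$. If the coordinates of $\xi$ are distinct, then $k=0$ and each $\Theta_\si$ is a constant $c_\si$. If $\xi_p=\xi_r$, then $\Theta_\si=c_\si(u_p-u_r)^k$.

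Multiplying $X$ on the right by a permutation, we may assume that $c_1\ne0$. Choose a Laurent polynomial $g$ equal to $1$ at $\xi$ and to $0$ at the other points of the orbit $\Sym_N\xi$. In the first case $\operatorname{ev}_\xi X(g\ot e_{\mathbf a})=c_1e_{\mathbf a}$ for any $e_{\mathbf a}\in W$. In the second case take $e_{\mathbf a}\in W$ with $a_p\ne a_r$. By \eqref{tri} the coefficient at $e_{\mathbf a}$ in $\operatorname{ev}_\xi X(g\ot e_{\mathbf a})$ is a polynomial in $\mu$ with the leading part $c_1(\mu_{a_p}-\mu_{a_r})^k$. In both cases we have a contradiction.
\end{proof}

\subsection{}

An operator $X$ on $W$ has \emph{order at most $k$} if $[\ldots[X,g_0],\ldots,g_k]=0$ for all symmetric $g_0,\ldots,g_k\in\P_N$. By \eqref{ug} the elements of $\C_N$ act as operators of finite order.

\begin{theorem}
\label{T2}
Suppose that $\ka\ne0$ and that at least two of $\nu_1,\ldots,\nu_m$ are positive. Then the action of\/ $\C_N$ on $W$ is an isomorphism onto the algebra of all operators of finite order which commute with the Zhelobenko operators and with both actions of the Cartan subalgebra.
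\end{theorem}

\begin{proof}
Proposition~\ref{P34} for generic $\xi$ shows that the action is faithful. Let $F_0\subset F$ be the subfield of symmetric functions. The space $W_F$ is the localization of $W$ at all non-zero symmetric Laurent polynomials. Differential operators extend uniquely to localizations. So an admissible operator of finite order on $W$ extends to an admissible operator of finite order over $F_0$ on $W_F$. Let us prove, by induction on the order $k$, that every such operator $X$ on $W_F$ lies in the left $F$-span of $\C_N$.

Let $k=0$. Since $F/F_0$ is a Galois extension, we can write uniquely $X=\sum_\si X_\si\si$ with $F$-linear operators $X_\si$. The operators $\ph_c$ are $F$-linear and commute with $\Sym_N$, so every $X_\si$ is admissible. By Proposition~\ref{P33} we have $X\in\sum_\si F\si$.

Let $k>0$. For $g_1,\ldots,g_k\in F_0$ the commutator $[\ldots[X,g_1],\ldots,g_k]$ is admissible and has order zero. So it lies in $\sum_\si F\si$. It is symmetric in $g_1,\ldots,g_k$ and is a derivation in each of them. The maps $\ka\,x_p\partial_p$ form an $F$-basis of the space of derivations $F_0\to F$. By \eqref{ug} some $F$-linear combination of the products $u_{p_1}\ldots u_{p_k}\si$ has the same $k$-fold commutators as $X$. Subtracting it from $X$ lowers the order, and the induction is complete.

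Now suppose that $X$ preserves $W$. Write it as a combination of the products $u_1^{k_1}\ldots u_N^{k_N}\si$ with coefficients in $F$. Let $d\in\P_N$ be their least common denominator, and suppose that $d$ is not invertible. Take a generic point $\xi$ of a component of the hypersurface $d=0$. At most one pair of its coordinates coincide. Evaluating the coefficients of $dX$ at $\xi$, we get a non-zero $X'\in\H_N$ with $\operatorname{ev}_\xi X'=\operatorname{ev}_\xi dX=0$. This contradicts Proposition~\ref{P34}. Hence $X\in\C_N$.
\end{proof}

None of the hypotheses of the two theorems can be omitted. If two parts $\nu_a$ and $\nu_b$ are zero, then $\partial/\partial\mu_a-\partial/\partial\mu_b$ commutes with $\C_N$ on $\Wb_\nu$. Unlike the operators in Theorem~\ref{T1}, it is not a sum of $\Ab$-semilinear ones. If only one part is positive, then $(x_1-x_2)^{-1}(1-\si_1)$ is an admissible operator of order zero on $W$. It is not in $\C_N$, because the action is still faithful. Finally, let $\ka=0$ and $\nu_1=\ldots=\nu_m$. Then the Zhelobenko operators preserve the total degree in $x_1,\ldots,x_N$, while the central element $x_1\ldots x_N$ does not. So the centre is needed in Theorem~\ref{T1}, and the admissible operator $\sum_px_p\partial_p$ does not come from $\C_N$.

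\section{Intertwining operators}
\label{S4}

\subsection{}

Let $\ka\ne0$, and let $V$ be a subquotient of some $\Sh_\nu(y)$. Outside the hyperplanes $x_p=x_r$, the operators
$$
z_p+\sum_{r\ne p}\frac{x_p}{x_p-x_r}\,\si_{pr}
$$
define on $V$ the trigonometric Knizhnik--Zamolodchikov connection. We use the following facts, see \cite[Chapter 1]{C} and \cite{VV}. With a suitable normalization of the generators, the monodromy of this connection is a finite-dimensional module over the affine Hecke algebra of $\mathrm{GL}_N$ with the parameter $q=\exp(2\pi i/\ka)$. It is an exact functor of $V$, and its dimension is the rank of $V$ over $\P_N$. For generic $\ka$ and $y$, the monodromy of $\Sh_\nu(y)$ is the standard module whose segments are the images of $\De_1,\ldots,\De_m$ under the map $\al\mapsto\exp(2\pi i\al/\ka)$.

Denote by $[V]$ the class of the monodromy in the Grothendieck group. Traces of monodromy operators are holomorphic in $\ka$ and $y$. Therefore $[\Sh_\nu(y)]$ is the class of that standard module for all $\ka\ne0$ and all $y$. It does not change when the segments are permuted, or shifted separately by multiples of $\ka$. Note also that $[V]\ne0$ for every non-zero submodule $V$ of $\Sh_\nu(y)$, because $\Sh_\nu(y)$ is free over $\P_N$.

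\subsection{}
\label{s42}

Now let $\ka\ne0$ be rational. Define a positive integer $e$ by $\ka\ZZ\cap\ZZ=e\ZZ$. It is the order of $q$. Consider two segments $(\al,\be]$ and $(\al',\be']$ with $\al-\al'\in\ZZ$, each taken up to a shift by $e\ZZ$. We call them a \emph{pair}. The length of the shorter segment is the \emph{size} of the pair. A \emph{move} replaces two linked representatives of a pair by their union and intersection.

Fix $m-2$ more segments. We assume that their cosets modulo $\ZZ+\ka\ZZ$ differ from each other and from the coset of $\al$. For a pair $\m$, denote by $[\m]$ the class of the induced module whose segments are those of $\m$ and the fixed ones. If $\n$ is obtained from $\m$ by a move, then $[\n]\le[\m]$ by Proposition~\ref{P21}. The next result is due to Graham and Lehrer \cite{GL}; geometric proofs were given by Henderson \cite{H1,H2}.

\begin{prop}
\label{P41}
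The class $[\m]$ is multiplicity free. For every pair $\n$ with segments of unequal lengths there is an irreducible module $D(\n)$ which occurs in $[\m]$ if and only if\/ $\n$ is obtained from $\m$ by a sequence of moves, possibly empty.
\end{prop}

\begin{proof}
Induction products of irreducible modules from different cosets are irreducible and determine their factors. So the fixed segments can be omitted. For $e=1$ the statement is then the Young rule. For $e>1$ it is the cited theorem. In the language of segments it is the case $k=2$ of \cite[Theorem 1.2]{H2}, together with the multiplicity formula recalled there. The relevant Kazhdan--Lusztig polynomials are those of the infinite dihedral group and are equal to $1$. The order on pairs induced by the Bruhat order is generated by moves, and a pair with unequal lengths is aperiodic.
\end{proof}

The pairs $\{(\al,\be'+je],(\al'+je,\be]\}$ with $j\in\ZZ$ will be called \emph{opposite} to $\{(\al,\be],(\al',\be']\}$. For a given total length, this relation depends only on the residues modulo $e$ of the endpoints of each segment. By comparing lengths we get the following rule.
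\begin{equation}
\label{rule}
\parbox{0.84\textwidth}{The pairs obtained from $\m$ by one move are the opposite pairs of smaller size. An opposite pair of the same size coincides with $\m$.}
\end{equation}
Indeed, we may take $j=0$. The length $\be-\al'\ge0$ is less than both $\be-\al$ and $\be'-\al'$ exactly when $\al<\al'\le\be<\be'$. It equals one of them exactly when $\al=\al'$ or $\be=\be'$.

\subsection{}

Let $\ka$ and $\nu$ be arbitrary. Fix $\om\in\T_m$, a string of its inversions starting with $(a,b)$, and a hyperplane $H$ given by $\ze_{ab}=\text{const}$. On $H$ the progression \eqref{prog} consists of complex numbers. Let $n\le n'$ be the numbers $\nu_a,\nu_b$ in increasing order. Let $P$ and $Q$ be the numbers of terms of the progression in $\{0,\ldots,n\}$ and in $\{n'+1,\ldots,n'+n\}$ respectively. Let $R$ be the number of terms equal to $\nu_b$. For $\ka=0$ equal terms are counted with repetition. By Proposition~\ref{P21}(i), the only hypersurfaces on which $\ph_\om$ can vanish are hyperplanes of this form.

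\begin{theorem}
\label{T3}
The order of vanishing of $\ph_\om(y)$ along $H$ is $\min\,(P-1,Q)$ if $P>0$, and is zero if $P=0$.
\end{theorem}

\begin{proof}
Let $\ep$ be a linear equation of $H$. Take a point $y\in H$ at which no $y_c-y_d$ with $c\not\equiv d$ lies in $\ZZ+\ka\ZZ$, except when $\{c,d\}$ is $\{a,b\}$ modulo $m$. Such points are dense in $H$. Only the factors from our string can be singular at $y$. By Proposition~\ref{P21}(i), attaching a non-singular factor at either end of a product does not change its order along $H$. Attaching a singular one raises the order by at most $1$.

If there are no factors of the second kind, then $Q=0$. If there are some, but none of the first kind, then $P\le1$. In both cases the theorem follows from Proposition~\ref{P22}. So we assume that both kinds occur. Then $\ka$ is rational and non-zero, and the integer terms of \eqref{prog} form a progression with the difference $e$ or $-e$. Denote its terms in $\{0,\ldots,n\}$ by
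$$
t_0>t_1>\ldots>t_{P-1},
$$
and its terms in $\{n'+1,\ldots,n'+n\}$ by
$$
n+n'-s_1<\ldots<n+n'-s_Q.
$$
The progression runs through the gap between these two sets. Hence
\begin{equation}
\label{ineq}
t_0>n-e,\qquad t_i\le n-ie\le s_i,\qquad t_i+s_j\equiv n+n'\pmod e
\end{equation}
whenever the terms are defined.

The sources and targets of all factors have the same class $[\m]$. Here the pair $\m$ consists of $\De_a$ and a suitable shift of $\De_b$. Let $\m'_i$ and $\m''_i$ be the pairs obtained from $\m$ by the moves corresponding to the terms $t_i<n$ and $n+n'-s_i$. Their sizes are $t_i$ and $s_i$. By Proposition~\ref{P21} the image of the first of these two factors has the class $[\m'_i]$. The kernel and the cokernel of the second have the class $[\m''_i]$, and its image has the class $[\m]-[\m''_i]$.

\emph{The lower bound.} Let $1\le i\le\min(P-1,Q)$. Shorten the segment of length $n$ in $\m$ by $ie$, and lengthen the other segment by $ie$. The resulting pair $\m_i$ has the size $n-ie$, and it is opposite to both $\m'_i$ and $\m''_i$. By \eqref{rule} and \eqref{ineq},
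$$
[\m'_i]\le[\m_i]\le[\m''_i].
$$
Since $[\m]$ is multiplicity free, $[\m'_i]$ and $[\m]-[\m''_i]$ have no common constituent.

Let $\Phi_i$ be the part of the product $\ph_\om$ whose two extreme factors correspond to $t_i$ and $n+n'-s_i$. We show by induction that $\Phi_i$ is divisible by $\ep^i$. The product of its inner factors is divisible by $\ep^{i-1}$, because for $i>1$ it contains $\Phi_{i-1}$. The quotient is again a polynomial family of intertwining operators. So the value of $\ep^{1-i}\Phi_i$ at $y$ is an intertwining operator whose image $V$ is a subquotient of the image of each extreme factor. Hence $[V]=0$, and $V=0$. As this holds for a dense set of points of $H$, the induction step is made. Thus the order of $\ph_\om$ is at least $\min(P-1,Q)$.

\emph{The upper bound.} Along the product, all singular factors of one kind precede all those of the other kind. Remove factors from one end until none of the second kind is left. The rest does not vanish at $y$ by Proposition~\ref{P22}. So the order of $\ph_\om$ is at most $Q$.

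Next start from the other end, and remove factors until those corresponding to $t_1,\ldots,t_{P-1}$ are gone. To bound the order by $P-1$, we have to show that the rest does not vanish at $y$. If $t_0=n$, this is again Proposition~\ref{P22}. Let $t_0<n$, so that one factor of the first kind is left. It suffices to prove that $D=D(\m'_0)$ occurs in no $[\m''_i]$. Indeed, pass to the monodromy, and then to the quotient category by the modules which do not involve $D$. There the factor of the first kind is non-zero, while all other factors become isomorphisms.

Suppose on the contrary that a sequence of moves leads from $\m''_i$ to $\m'_0$. Moves decrease the size, so
$$
n-e<t_0\le s_i<n.
$$
Hence no integer in $[t_0,s_i]$ is congruent to $n$ modulo $e$. The reflection $l\mapsto t_0+s_i-l$ of this interval and \eqref{ineq} show that none is congruent to $n'$ either. In particular $t_0\not\equiv\nu_a,\nu_b$. This means that the two beginnings of the segments of $\m$ are not congruent modulo $e$, and neither are the two ends. Every move reverses the matching between these beginnings and ends. The pairs $\m'_0$ and $\m''_i$ have the same matching. They are different, because the longer segment of $\m'_0$ begins as $\De_a$ does, while that of $\m''_i$ has the other beginning. So there are at least two moves. After the first one we get a pair with the matching of $\m$. Its size is congruent to $n$ or to $n'$, and lies between $t_0$ and $s_i$. This is a contradiction.
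\end{proof}

For example, take $m=2$, $\nu=(3,3)$ and $\ka=2$. The progression $0,2,4$ has $P=2$ and $Q=1$. So the product of its three factors vanishes, although each of them is non-zero.

\subsection{}

Divide $\ph_\om(y)$ by the powers of linear functions prescribed by Theorem~\ref{T3}, and denote the result by $\psi_\om(y)$. This is a polynomial family of intertwining operators whose matrix coefficients have no common divisor. Any multiple of $\eta_\om$ by a rational function, if regular at a point $y$, is the product of $\psi_\om$ and of a function regular at $y$. Since $\pi$ is always an isomorphism, the next corollary also covers the extended affine Weyl group used in \cite{KN}.

\begin{cor}
\label{C1}
Let $\ka,\nu,y$ and $\om\in\T_m$ be arbitrary.

\noindent{\rm(i)} If $P=0$, then $\eta_\om$ has a zero of order $R$ along $H$. Otherwise the order of its pole along $H$ is $\max\,(1,P-Q)-R$, a negative value meaning a zero. So $\eta_\om$ is regular at $y$ if and only if at this point $P=0$ or $\max\,(1,P-Q)\le R$ for every string.

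\noindent{\rm(ii)} The operator $\psi_\om(y)$ is an isomorphism if and only if every string satisfies one of the following two conditions at $y$. Either it has no singular factors, or it has equally many singular factors of the two kinds and its progression contains both $\nu_a$ and $\nu_b$.
\end{cor}

\begin{proof}
By \eqref{eta} the ratio of $\eta_\om$ to $\ph_\om$ has a pole of order $P-R$ along $H$. A rational function is regular at $y$ if and only if no component of its polar divisor passes through $y$. This gives (i).

The product $\psi_{\om^{-1}}(\om y)\,\psi_\om(y)$ is a scalar, equal to a product of linear functions. If it does not vanish at $y$, then $\psi_\om(y)$ is invertible. Suppose that it vanishes on a hyperplane $H$ through $y$. Since $\psi_{\om^{-1}}$ does not vanish identically on $\om H$, the determinant of $\psi_\om$ over $\P_N$ vanishes on $H$. Then $\psi_\om(y)$ is not invertible.

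Let $P_0$ be the number of factors of the first kind on $H$. The order of our scalar along $H$ is $P_0+Q-k-k'$, where $k$ and $k'$ are the orders given by Theorem~\ref{T3} for $\om$ and $\om^{-1}$. The progression for $\om^{-1}$ is obtained from \eqref{prog} by the substitution $\ze\mapsto n+n'-\ze$, which exchanges the two kinds. Both $k$ and $k'$ are at most $\min(P_0,Q)$. So the order is zero if and only if $P_0=Q=k=k'$. When $P_0=Q>0$, the equalities $k=Q$ and $k'=Q$ mean that $n$ and $n'$ respectively are terms of the progression.
\end{proof}

We can now remove the denominators from Theorem~\ref{T1}. The answer resembles the residue construction of Hecke algebras by Ginzburg, Kapranov and Vasserot \cite{GKV}. For $\ka\ne0$, the reflection $\tau\in\T_m$ exchanging $a$ and $b$ fixes the hyperplane $y_a=y_b$. We call this hyperplane the \emph{mirror} of $\tau$.

\begin{cor}
\label{C2}
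Suppose that $\ka\ne0$ and that at most one of $\nu_1,\ldots,\nu_m$ is zero. The homomorphisms of\/ $\C_N$-modules $W_\nu\to W$ are the finite sums $\sum a_\om\psi_\om$ with $a_\om\in K$ which satisfy two conditions. All poles of the functions $a_\om$ are simple and lie on mirrors. For every $\om$ and every reflection $\tau$, the residues of $a_\om\psi_\om Y_\nu$ and $a_{\tau\om}\psi_{\tau\om}Y_\nu$ on the mirror of $\tau$ cancel. If $\nu_1,\ldots,\nu_m$ are distinct, then the operators $\psi_\om$ form an $A$-basis of the module of these homomorphisms.
\end{cor}

\begin{proof}
By Proposition~\ref{P31} we have to decide when the vector $\sum a_\om\psi_\om Y_\nu$ is regular along every irreducible hypersurface $H$. Polynomials in $u_1,\ldots,u_N$ over the local ring of $H$ separate the summands whose characters differ on $H$. Two characters $\chi_\om\ne\chi_{\om'}$ agree on $H$ exactly when $\om'\om^{-1}$ fixes $H$ pointwise, that is, when $\om'=\tau\om$ and $H$ is the mirror of $\tau$. The vector $\psi_\om Y_\nu$ does not vanish on $H$, because its images under $\R_N$ are the columns of the matrix of $\psi_\om$. So if $H$ is not a mirror, regularity means that all $a_\om$ are regular along $H$.

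On the mirror of $\tau$, regularity means that every sum $a_\om\psi_\om Y_\nu+a_{\tau\om}\psi_{\tau\om}Y_\nu$ is regular. Applying to it $u_p-\chi_{\tau\om}(u_p)$ with a suitable $p$, we see that the pole of $a_\om$ is at most simple. If the parts of $\nu$ are distinct, the two summands lie in different modules $W_{\om\nu}$ and $W_{\tau\om\nu}$. Then no poles are possible.
\end{proof}

\subsection{}
\label{s45}

Theorem~\ref{T1} and Corollary~\ref{C2} are about families of modules. We finish by showing that their analogue for a single special weight is false. Take $m=2$, $N=3$, $\ka=1$, $\nu=(1,2)$ and $\mu=(0,0)$. Then $y=(-2,-1)$ and $\ze_{12}=0$. The only elements of $\T_2$ fixing $\nu$ are translations, and their characters $\chi_\om$ are distinct at every point. So an element of the centralizer which descends to an endomorphism of $\Sh_\nu(y)$ acts there as a scalar. However, this module is decomposable.

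Let $E_r$ be the vector $e_{\mathbf a}$ with the letter $1$ at the place $r$. Then $z_p^{\,0}E_r=-E_p$ for all $p$ and $r$. Consider the $\Sym_3$-invariant vector $v=v_1E_1+v_2E_2+v_3E_3$ where
$$
v_r=\sum_{i=1}^3\int_0^{x_i}\prod_{s\ne r}(t-x_s)\,dt.
$$
We have $v_1+v_2+v_3=3x_1x_2x_3$, and $(x_p-x_r)\,\partial_pv_r=v_r-v_p$ for $p\ne r$. By \eqref{zp}, the second identity says that the coefficient at $E_r$ in $z_pv$ is zero. The first one shows that the sum of all coefficients of $z_pv$ is zero. Hence $z_pv=0$, and $\P_3\,v$ is a submodule. By \eqref{eta} the kernel of $\ph_1(y)$ consists of the vectors with zero sum of coefficients. Since $3x_1x_2x_3$ is invertible,
$$
\Sh_\nu(y)=\P_3\,v\,\oplus\,\ker\ph_1(y).
$$

\end{document}
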